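# Searching for axion-like particles with a triangular ring cavity in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axion-like particle (ALP) dark matter rotates the polarization of light. For masses of $10^{-18}$–$10^{-14}$ eV, the best projections for optical searches, in space or on the ground, are near $g_{a\gamma}\sim10^{-16}\,\mathrm{GeV}^{-1}$. We propose a passive ring cavity formed by three satellites whose mirrors preserve helicity. We show that this triangle accumulates the ALP rotation on every arm while mirror misalignment produces none, and that no planar ring of ordinary mirrors has both properties. Spinning each mirror about its normal leaves the signal unchanged and shifts at least 99.85% of the coating birefringence noise to harmonics of the spin. With 2.5 m mirrors, 900 km arms, 10 W of light and four years of data, we project $g_{a\gamma}\simeq(2\text{–}3)\times10^{-18}\,\mathrm{GeV}^{-1}$ for $m_a=10^{-18}$–$10^{-16}$ eV. This is more than five orders of magnitude below the reach of an optical lattice clock network, and about 30 times below the best earlier optical projection at these masses. The result assumes a coating noise extrapolated from laboratory data, and control requirements that we state.

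## I. Introduction

Light pseudoscalars arise in many extensions of the Standard Model and could make up the dark matter (DM). If they couple to photons, the Galactic field gives the two circular polarizations different frequencies [1]. Long optical paths in space are well suited to detecting this effect at low ALP mass.

Cao et al. [2] recently proposed measuring it with a space-based optical lattice clock network (SOLCN). They project $g_{a\gamma}\sim10^{-12}\,\mathrm{GeV}^{-1}$ with optical links. They quote $10^{-16}\,\mathrm{GeV}^{-1}$ for 8 GHz links, provided the fractional frequency noise stays the same. Modified gravitational wave detectors would reach about $3\times10^{-13}\,\mathrm{GeV}^{-1}$ with LISA and $10^{-16}\,\mathrm{GeV}^{-1}$ with the Big Bang Observer (BBO) [3,4]. In all these schemes each photon crosses the baseline once, and diffraction limits the gain from a longer baseline.

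A cavity reuses its photons, but ordinary mirrors reverse helicity, so the signal cancels in a linear cavity at low mass [5]. Wave plates [6], four-mirror rings [7–9] and quarter-wave reflective coatings [10] avoid the cancellation. The strongest of these projections in our range is the optimistic version of DANCE [7], which quotes $3\times10^{-16}\,\mathrm{GeV}^{-1}$ from shot noise alone. A cavity also accumulates spurious rotations, caused by non-planarity of the ring [11] and by birefringence noise in the coatings [12].

In this work we construct a space cavity that suppresses both. Several ingredients are known: the geometric rotation of light by mirrors [13], the automatic planarity of three-mirror ring lasers [14], and counter-propagating readout [15]. Rotating optics have also been proposed against mirror birefringence in vacuum birefringence experiments [16]. To our knowledge, the new elements are the condition for a ring to be immune to misalignment, its realization by a helicity-preserving triangle, and the use of mirror spin with a bound on the remaining noise.

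Section II derives the rotation around a ring. Section III gives the signal and noise of the triangle, and Sec. IV its sensitivity. Section V discusses the assumptions. We set $\hbar=c=1$ except in numerical values.

## II. Polarization transport in the presence of ALP DM

We start from

$$\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}-\frac{g_{a\gamma}}4\phi F_{\mu\nu}\tilde F^{\mu\nu}. \tag{1}$$

The ALP de Broglie wavelength exceeds $10^{11}$ m in our mass range, so $\phi$ is uniform over the detector. The helicity modes obey $\ddot A_\pm+(k^2\pm g_{a\gamma}k\dot\phi)A_\pm=0$. For $k\gg m_a$ their frequencies are

$$\omega_\pm=k\pm G(t),\qquad G=\tfrac12g_{a\gamma}\dot\phi . \tag{2}$$

Linear polarization therefore rotates about the direction of travel at the rate $G$. This rate oscillates at angular frequency $m_a$ with amplitude

$$G_0=g_{a\gamma}\sqrt{\rho_a/2}=2.0\times10^{-15}\,\mathrm s^{-1}\,\frac{g_{a\gamma}}{10^{-18}\,\mathrm{GeV}^{-1}}, \tag{3}$$

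where $\rho_a=0.45\,\mathrm{GeV/cm^3}$, as in Ref. [2].

Consider a ring in the plane $z=0$, with a round-trip time much shorter than $1/m_a$. Segment $j$ has length $L_j$ and runs from mirror $j$ to mirror $j+1$. The ray turns through a signed angle $\chi_j$ at mirror $j$. Misalignment raises the reflection points to heights $z_j$, giving slopes $\alpha_j=(z_{j+1}-z_j)/L_j$. Displacements within the plane keep the ring planar and produce no rotation.

Let $\theta_j$ be the polarization angle on segment $j$, measured about the ray from the transverse projection of $\hat z$. Near mirror $j$, write the ray directions as $\vec n_{j-1}=(1,0,\alpha_{j-1})$ and $\vec n_j=(\cos\chi_j,\sin\chi_j,\alpha_j)$. The normal to the plane of incidence is parallel to $\vec n_{j-1}\times\vec n_j$. To first order, its angles in the incoming and outgoing frames are

$$\beta_j^-=\frac{\alpha_j-\alpha_{j-1}\cos\chi_j}{\sin\chi_j},\qquad \beta_j^+=\frac{\alpha_j\cos\chi_j-\alpha_{j-1}}{\sin\chi_j}. \tag{4}$$

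A reflection gives $\theta_j-\beta_j^+=\sigma_j(\theta_{j-1}-\beta_j^-)$. An ordinary mirror reverses helicity and has $\sigma_j=-1$. We define a *half-wave mirror* as an isotropic multilayer whose $s$–$p$ phase differs from the ordinary one by $\pi$ at the working angle. It preserves helicity and has $\sigma_j=+1$. Its axes are set by the plane of incidence, so turning it about its normal changes nothing.

Both polarizations resonate together if $\prod_j\sigma_j=1$. Define signs $h_j=\sigma_jh_{j-1}$. Then Eq. (4) gives

$$h_j\theta_j-h_{j-1}\theta_{j-1}=u_j(h_j\alpha_j+h_{j-1}\alpha_{j-1}),\qquad
u_j=\begin{cases}\cot(\chi_j/2),&\text{ordinary},\\ -\tan(\chi_j/2),&\text{half-wave}.\end{cases} \tag{5}$$

Summing around the ring and adding the ALP rotation on each segment, we obtain

$$\Theta=G\sum_jh_jL_j+\sum_j\frac{h_j(u_j+u_{j+1})}{L_j}\,(z_{j+1}-z_j). \tag{6}$$

The second sum vanishes for all $z_j$ if and only if there is a constant $C$ such that

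$$h_j(u_j+u_{j+1})=CL_j\quad\text{for every }j. \tag{7}$$

Suppose first that all mirrors are ordinary, so $h_j=(-1)^j$. The left side of Eq. (7) then sums to zero, which forces $C=0$ and $\chi_{j+1}=-\chi_j$. The ray alternates between two directions. It can close only if these are opposite and $\sum_j(-1)^jL_j=0$, and then the signal in Eq. (6) vanishes. Thus every planar ring of ordinary mirrors that accumulates the ALP signal also accumulates misalignment.

Suppose instead that all mirrors are half-wave, so $h_j=1$ and the whole perimeter contributes to the signal. In a polygon circumscribed about a circle of radius $r$, the sides are

$$L_j=r\left[\tan(\chi_j/2)+\tan(\chi_{j+1}/2)\right].$$

This is Eq. (7) with $C=-1/r$. Every triangle has an inscribed circle, so every triangle of half-wave mirrors gives the full signal and rejects misalignment.

For the triangle, the rejection also holds beyond first order and beyond ray optics. Take three spherical mirrors with uniform isotropic coatings, in any positions and orientations that support a stable mode. Their three centers of curvature lie in a plane. Reflection in this plane maps each sphere to itself, so it is a symmetry of the cavity, apart from the mirror edges. The fundamental $s$ and $p$ modes have opposite parity under this reflection and cannot mix. The ALP interaction $\phi\,\vec E\cdot\vec B$ is odd under it, and does mix them.

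## III. Searching for ALPs with a triangular ring

Three satellites form an equilateral triangle of side $L=900$ km, close to the arm length of DECIGO [17]. Each carries a half-wave mirror of diameter $D=2.5$ m, the aperture of BBO [18], with radius of curvature $R=1.5L$. We keep the wavelength $\lambda=698$ nm and the detection efficiency $\eta=0.5$ of Ref. [2]. No clocks are needed.

The angle of incidence is $30^\circ$. Let $x$ and $z$ be coordinates on a mirror, in and out of the ring plane. The standard ray-matrix solution gives the radii of the beam footprint,

$$w_x^2=\frac{\lambda L}{\pi\sin\mu_x\cos^230^\circ},\qquad w_z^2=\frac{\lambda L}{\pi\sin\mu_z}, \tag{8}$$

where $\cos\mu_x=1-L/(R\cos30^\circ)$ and $\cos\mu_z=1-(L/R)\cos30^\circ$. Thus $w_x=0.523$ m and $w_z=0.470$ m. The power falling outside each mirror is at most $e^{-D^2/2w_x^2}\simeq1.1\times10^{-5}$.

We assume a total loss $\ell=3\times10^{-4}$ per round trip. The round-trip time is $T=3L=9.0$ ms, so the loss rate is $\gamma_\ell=\ell/T=0.0333\,\mathrm s^{-1}$.

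One mirror is the coupler, with transmission $\ell$ for $s$ light and $\kappa\ell$ for $p$ light. We take $\kappa=30$ to broaden the response. An $s$-polarized laser of power $P=10$ W, with photon flux $\dot N=3.51\times10^{19}\,\mathrm s^{-1}$, is locked to the ring. It is critically coupled, so none of it is reflected, and the stored amplitude is $a=(\dot N/\gamma_\ell)^{1/2}$.

Since $m_aT\le0.14$, we may use a single-mode equation for the $p$ amplitude $b$:

$$\dot b=-\frac{(\kappa+1)\gamma_\ell}{2}\,b+Ga+\sqrt{\kappa\gamma_\ell}\;b_{\rm in},\qquad b_{\rm out}=\sqrt{\kappa\gamma_\ell}\;b-b_{\rm in}. \tag{9}$$

An error $\psi(t)$ in the input polarization, measured from the plane of incidence, gives $b_{\rm in}=\psi\dot N^{1/2}$. At angular frequency $\Omega=2\pi f$ the output is

$$b_{\rm out}=\dot N^{1/2}\,\frac{\sqrt\kappa\,G+\left[(\kappa-1)\gamma_\ell/2+i\Omega\right]\psi}{(\kappa+1)\gamma_\ell/2-i\Omega}. \tag{10}$$

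We measure its real quadrature by homodyne detection.

To remove the effect of mirror motion, we split the power between the two directions around the ring and average the readouts. Expand the $s$–$p$ coupling in time derivatives of the mirror coordinates. The static term vanishes by the symmetry of Sec. II. Time reversal exchanges the two directions and preserves helicity, while it reverses velocities, spins and magnetic fields. Terms linear in those quantities therefore have opposite signs in the two directions and cancel in the average. The splitting in Eq. (2) depends only on helicity and survives. Terms with two time derivatives are smaller by a further factor $m_aL<0.05$, and we neglect them.

Three first-order noise sources remain: shot noise (SN), polarization reference noise (RN) and coating noise (CN). We express each as a one-sided power spectral density (PSD) of $G$.

Vacuum fluctuations give $\mathrm{Re}\,b_{\rm out}$ a PSD of $1/(2\eta)$. Equation (10) then yields

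$$S_{\rm SN}=\frac{(\kappa+1)^2\gamma_\ell^2/4+\Omega^2}{2\eta\kappa\dot N}, \tag{11}$$

$$S_{\rm RN}=\frac{(\kappa-1)^2\gamma_\ell^2/4+\Omega^2}{\kappa}\,S_\psi . \tag{12}$$

For $S_{\rm RN}$ we take the worst case, in which the two directions have fully correlated errors. We assume $S_\psi^{1/2}=2.5\times10^{-10}\,\mathrm{rad/\sqrt{Hz}}$. This equals the optical phase stability assumed for BBO in Ref. [3], namely $1.4\times10^{-17}\,\mathrm{m/\sqrt{Hz}}$ at 355 nm.

The CN comes from fluctuations $\delta\epsilon_{ij}$ of the coating permittivity. The $s$ field points along $z$, so only $\delta\epsilon_{xz}$ and $\delta\epsilon_{nz}$ couple it to $p$, where $n$ is the mirror normal. In a lossless reflector, each tangential field is a real standing wave times $e^{i\varphi/2}$, with $\varphi$ its reflection phase. The normal component of the $p$ field is in quadrature with its tangential component. For a half-wave mirror, the $s$ and $p$ phase factors differ by $i$. Hence $\delta\epsilon_{nz}$ produces an ellipticity, which we do not read out, while $\delta\epsilon_{xz}$ produces a rotation that mimics the signal.

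The rotation per reflection can be written as

$$\theta_c(t)=\mathrm{Im}\int d^2x\;W(\vec x)\,e(\vec x,t), \tag{13}$$

where $W$ is the intensity footprint, normalized to unit integral. The field $e$ is the depth-weighted value of $(\delta\epsilon_{xx}-\delta\epsilon_{zz})/2+i\,\delta\epsilon_{xz}$. We model it as local thermal noise. In the frame of the mirror,

$$\langle e(\vec x,t)e^*(\vec x',0)\rangle=2K(t)\,\delta^2(\vec x-\vec x'),\qquad \langle ee\rangle=0.$$

Now let the mirror spin about its normal at frequency $f_s$. The ALP signal is unaffected, because the coating is isotropic on average. The anisotropy $e$ is carried around by the angle $\Phi=2\pi f_st$ and, being a rank-two tensor component, is multiplied by $e^{2i\Phi}$. The overlap of the Gaussian footprint with its rotated copy then gives

$$\langle\theta_c(t)\theta_c(0)\rangle=\frac{K(t)}{\pi w_xw_z}\,\frac{\cos2\Phi}{\sqrt{1+\xi^2\sin^2\Phi}},\qquad \xi=\frac{w_x^2-w_z^2}{2w_xw_z}. \tag{14}$$

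The first factor is the correlation function of a mirror at rest, whose PSD we call $S_0(f)$. Expand the second factor as $\sum_{n\ge0}c_n\cos2n\Phi$. Setting $\Phi=0$ shows that $\sum_nc_n=1$. All $c_n$ are nonnegative, since the overlap is an autocorrelation in angle and multiplying by $\cos2\Phi$ only shifts its harmonics. The PSD of $\theta_c$ is

$$S_c(f)=\frac12\sum_{n\ge0}c_n\left[S_0(|f-2nf_s|)+S_0(f+2nf_s)\right]. \tag{15}$$

Only the fraction $c_0$ stays unshifted. To bound it, put $v=\sin^2\Phi$ and $q(v)=(1+\xi^2v)^{-1/2}$, so that $|q'|\le\xi^2/2$. Since $\cos2\Phi=1-2v$ averages to zero over $\Phi$,

$$c_0=\big\langle(1-2v)\,[q(v)-q(\tfrac12)]\big\rangle\le\frac{\xi^2}{4}\langle\cos^22\Phi\rangle=\frac{\xi^2}{8}<1.5\times10^{-3}.$$

We take the Brownian form $S_0=A^2/f$. The three mirrors are independent, and each is met once per time $T$. Therefore

$$S_{\rm CN}=\frac{3S_c}{T^2}\le\frac{3A^2}{T^2}\left(\frac{\xi^2}{8f}+\frac1{\Delta f}\right),\qquad \Delta f=\min_{n\ge1}|f-2nf_s|. \tag{16}$$

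We use this upper bound with $f_s=0.05$ Hz. Without spin, $S_{\rm CN}=3A^2/(T^2f)$.

We calibrate $A$ with PVLAS, which measured a birefringent path noise of $6\times10^{-19}\,\mathrm{m/\sqrt{Hz}}$ per pass at 10 Hz and 1064 nm [12]. Its beam radius on the mirrors was about 1.2 mm [19]. For two independent mirrors, the ellipticity noise per reflection is $\sqrt2\,\pi/(1064\,\mathrm{nm})$ times this path noise, or $2.5\times10^{-12}\,\mathrm{rad/\sqrt{Hz}}$. This corresponds to $A=7.9\times10^{-12}$.

By Eq. (14), $A$ scales as $(w_xw_z)^{-1/2}$, which gives $1.9\times10^{-14}$ for our beam. We roughly double this to allow for the shorter wavelength and a deeper coating, and adopt $A=4\times10^{-14}$. The total noise is

$$S_G=S_{\rm SN}+S_{\rm RN}+S_{\rm CN}. \tag{17}$$

**Table I.** Noise amplitudes at $\Omega=m_a$, in units of $10^{-11}\,\mathrm{s^{-1}/\sqrt{Hz}}$.

| $m_a$ (eV) | $10^{-18}$ | $10^{-17}$ | $10^{-16}$ | $10^{-15}$ | $10^{-14}$ |
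|---|---|---|---|---|---|
| SN | 1.6 | 1.6 | 1.7 | 4.9 | 47 |
| RN | 2.2 | 2.2 | 2.3 | 7.3 | 69 |
| CN, spinning (upper bound) | 3.1 | 2.5 | 2.8 | 3.8 | 5.7 |
| CN, not spinning | 49 | 16 | 4.9 | 1.6 | 0.49 |

## IV. Sensitivity

We use the signal-to-noise convention of Refs. [2,3],

$$\varrho=\frac{G_0^2\,\tau_{\rm eff}}{2S_G},\qquad \tau_{\rm eff}=\min\left(\tau,\sqrt{\tau T_a}\right). \tag{18}$$

Here $\tau=4$ yr is the observation time, and $T_a=2\pi/(m_av_{\rm vir}^2)$ is the ALP coherence time, with $v_{\rm vir}=10^{-3}$. Setting $\varrho=1$ gives our main result,

$$g_{a\gamma}=2\sqrt{\frac{S_G}{\rho_a\tau_{\rm eff}}}
=6.3\times10^{-19}\,\mathrm{GeV}^{-1}\;\frac{S_G^{1/2}}{10^{-11}\,\mathrm{s^{-1}/\sqrt{Hz}}}\;\sqrt{\frac{\tau}{\tau_{\rm eff}}}. \tag{19}$$

Table II compares this with earlier proposals. We have re-evaluated each from its published noise formula, with the same $\rho_a$, $\tau$ and threshold.

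For the SOLCN we replace the oscillating response $|\sin(m_aL_{\rm link}/2)|$ by its maximum when $m_a\ge10^{-16}$ eV. Its 8 GHz row is the optical row multiplied by the ratio of link frequencies, which is more favorable than the value quoted in Ref. [2]. For BBO we use Eqs. (28)–(34) of Ref. [3]. For DANCE we use Eq. (12) of Ref. [7], with a 10 m round trip, finesse $10^6$ and 100 W.

**Table II.** Projected reach in $g_{a\gamma}$, in $\mathrm{GeV}^{-1}$.

| $m_a$ (eV) | $10^{-18}$ | $10^{-17}$ | $10^{-16}$ | $10^{-15}$ | $10^{-14}$ |
|---|---|---|---|---|---|
| **Triangle, spinning** | $2.6\times10^{-18}$ | $2.3\times10^{-18}$ | $3.3\times10^{-18}$ | $1.4\times10^{-17}$ | $2.2\times10^{-16}$ |
| **Triangle, not spinning** | $3.1\times10^{-17}$ | $1.0\times10^{-17}$ | $4.8\times10^{-18}$ | $1.3\times10^{-17}$ | $2.2\times10^{-16}$ |
| SOLCN, optical [2] | $1.1\times10^{-11}$ | $1.4\times10^{-12}$ | $4.3\times10^{-12}$ | $6.9\times10^{-11}$ | $1.2\times10^{-9}$ |
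| SOLCN, 8 GHz [2] | $2.1\times10^{-16}$ | $2.7\times10^{-17}$ | $8.0\times10^{-17}$ | $1.3\times10^{-15}$ | $2.3\times10^{-14}$ |
| BBO [3] | $1.7\times10^{-14}$ | $1.7\times10^{-15}$ | $2.3\times10^{-16}$ | $1.0\times10^{-16}$ | $1.0\times10^{-15}$ |
| DANCE, shot noise only [7] | $7.5\times10^{-17}$ | $7.5\times10^{-17}$ | $9.9\times10^{-17}$ | $1.8\times10^{-16}$ | $3.2\times10^{-16}$ |

The spinning triangle improves on the best earlier optical entry by a factor of about 30 up to $10^{-16}$ eV, and by 7 at $10^{-15}$ eV. At $10^{-14}$ eV the two are comparable. The triangle has the lowest entry at every tabulated mass even without spin. Spinning removes narrow windows around multiples of $4.1\times10^{-16}$ eV, which a change of $f_s$ recovers.

No better readout of single-pass links could give this gain with the same hardware. A link of length $d$ acquires a rotation of amplitude at most $G_0d$. Between apertures of diameter $D$, it transmits a fraction at most $(L_D/d)^2$ of its photons, where $L_D=\pi D^2/4\lambda$. This fraction is the squared Hilbert–Schmidt norm of the Fresnel kernel, so it bounds every beam shape.

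For laser light with received flux $\dot N_r$, vacuum noise gives the angle a PSD of at least $1/(2\dot N_r)$. Inverse PSDs add over independent links. Any such network with total emitted flux $\dot N$ therefore obeys

$$S_G\ge\frac{1}{2\dot NL_D^2}, \tag{20}$$

whatever its baselines, clocks or data combinations.

With our power, wavelength and aperture, Eq. (20) gives $g_{a\gamma}\ge3.2\times10^{-16}\,\mathrm{GeV}^{-1}$, which is 140 times our best value. With the six 300 W links of a BBO constellation at 355 nm [18], it gives $1.7\times10^{-17}\,\mathrm{GeV}^{-1}$. The triangle, with its technical noise included, lies about seven times below this second limit for $m_a\le10^{-16}$ eV.

Vacuum noise also restricts the 8 GHz scenario of Ref. [2]. Suppose each of its two links, of length $5\times10^{10}$ m, receives the 3 pW assumed for the optical case. Then $\dot N_r=5.7\times10^{11}\,\mathrm s^{-1}$ and $S_G\ge1/(4\dot N_rd^2)$, so $g_{a\gamma}\ge2.5\times10^{-16}\,\mathrm{GeV}^{-1}$. The 8 GHz row of Table II would need much more received power, even with no thermal or plasma noise.

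## V. Conclusion and Discussion

A triangle of half-wave mirrors accumulates the ALP rotation over its whole perimeter and is protected by symmetry from misalignment. Spinning the mirrors shifts almost all of their birefringence noise away from low frequencies. Under the noise model of Sec. III, the reach is $(2\text{–}3)\times10^{-18}\,\mathrm{GeV}^{-1}$ for $m_a=10^{-18}$–$10^{-16}$ eV. This is a design projection, and it depends on the following assumptions.

First, we have not designed the coating. Low-loss quarter-wave reflectors have been made [10], but we need a half-wave reflector with 100 ppm loss on a 2.5 m mirror. The round-trip retardance must be held well within 5 mrad of co-resonance, for example by tuning the wavelength [9]. The circulating power is 33 kW and exerts 0.19 mN on each mirror. With 1 m mirrors and 144 km arms, the same formulae give $2.7\times10^{-17}\,\mathrm{GeV}^{-1}$ at $10^{-17}$ eV.

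Second, the coating noise is extrapolated in both beam size and frequency, and $S_\psi$ is a requirement rather than a measurement. Across different experiments, Ref. [12] finds a steeper amplitude spectrum, $f^{-0.78}$. Using that slope below 10 Hz would weaken the reach at $10^{-17}$ eV to $7\times10^{-18}\,\mathrm{GeV}^{-1}$. At this mass, either $A$ or $S_\psi^{1/2}$ could be 40 times larger and the reach would still exceed that of DANCE.

Third, products of a static imperfection and a fluctuation are not included in Eq. (17). A coating anisotropy that varies by $10^{-6}$ across the beam requires the spot positions to be held or known to about $0.1\,\mu\mathrm m/\sqrt{\mathrm{Hz}}$. A mean anisotropy of the same size leaks light into the $p$ mode. Unless this leak is nulled, the relative noise of the pump, and the detuning noise in units of the linewidth, must be below about $10^{-7}/\sqrt{\mathrm{Hz}}$.

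Finally, Table II uses $\varrho=1$ and the mean ALP amplitude, so a confidence limit would be weaker for every row. It compares birefringence searches with optical cavities and free-space links. Proposals using microwave cavities [20] also cover these masses, with a reach set by assumed mode isolation and oscillator noise. We have not re-evaluated them and make no claim against their most optimistic versions.
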